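# Click rates and a sharp threshold for Muller's ratchet with communal recombination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $N$ genomes that acquire deleterious mutations at rate $m$ and follow a Moran dynamics in which each mutation costs $s$. This is the classical Muller's ratchet. We add communal recombination: at rate $r$, a genome is replaced by one whose alleles are sampled independently from the population. When $Ns$ and $m/s$ grow like powers of $N$, we prove that the recombination rate needed to halt the ratchet has the sharp threshold
$$r_c=\sqrt{2ms}\,\Big(\sqrt{\ln (Nm)}-\sqrt{\ln (N\sqrt{ms})}\Big).$$
If $r/r_c\to\gamma$, the least load grows at rate $(1-\gamma^2)_+\,m+o(m)$ on all polynomial time scales longer than $1/s$. We also find the first order asymptotics of the slowdown for every $r$ polynomially larger than $(ms^2)^{1/3}$, and show that the type frequency profile is Gaussian. The mechanism is that rare, exceptionally fit recombinants impose a sharp ceiling on genetic diversity.

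**Keywords:** Muller's ratchet; click rate; recombination; Moran model; travelling wave.
**MSC:** 60K35; 92D15.

## 1 Introduction

*Muller's ratchet* describes how deleterious mutations accumulate in a finite asexual population: chance eliminates the least loaded genomes, and nothing brings them back. Muller [M64] put it forward as an argument for recombination, which can rebuild the lost genomes. As stressed in [EPW09], the argument is incomplete until the effect of recombination is quantified.

We study this problem for $N$ individuals. The *type* $k_i$ of individual $i$ is the number of mutations in its genome. The dynamics has four components.

**Resampling.** For each ordered pair $(i,j)$, the genome of $j$ is overwritten by a copy of that of $i$ at rate $\frac1{2N}$.

**Selection.** The same happens at the additional rate $\frac sN(k_j-k_i)_+$.

**Mutation.** At rate $m$, each genome acquires a mutation at a new locus.

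**Communal recombination.** At rate $r$, each genome is replaced by a *recombinant*. This carries each mutation independently, with probability equal to the mutation's current frequency.

For $r=0$ this is the classical ratchet with fitness proportional selection, in the Moran form described in [GSW23]. The recombination mechanism is the idealization of facultative sex studied by Neher, Shraiman and Fisher [NSF10]. We ask:

A. At what rate does the ratchet click, and how large must $r$ be to halt it?

B. What is the type frequency profile?

The rigorous literature on the ratchet concerns $r=0$. For proportional selection it includes finiteness of the click times [AP13], metastability [MPV25] and a small noise expansion [HPW26]. González Casanova, Smadi and Wakolbinger [GSW23] obtained the click rate and the profile under tournament selection; see also [IGSW24, ISW26]. Rigorous work on recombination has treated, for example, infinite populations [ESW13] and two loci [U19]. The ratchet with recombination has been studied by simulation and approximation [PNL87, B88, CMC93].

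The closest earlier work is the nonrigorous travelling wave theory of [RC10, NSF10, NS11]. It postulates a steady Gaussian fitness distribution and derives fixation probabilities and coalescence times from the growth of exceptional clones. That picture, including the leading term of the exponent in (5.1) below, is due to those authors. So is the prediction that the variance in an adapting population grows like $r^2$.

We answer A and B for the individual based model, with no assumption on the shape or steadiness of the wave. To our knowledge these are the first rigorous results on the rate of the ratchet in a recombining population.

## 2 Model and main results

A genome is a finite set of loci, identified with its indicator vector $g=(g_l)$. At time $0$ all genomes are empty. Let $p_t=(p_l(t))$ be the vector of mutation frequencies. A recombinant born at time $t$ has law $\Gamma_{t-}$, where $\Gamma_t=\bigotimes_l \mathrm{Bernoulli}(p_l(t))$.

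**Definition 2.1 (Best type and fixations).** The *best type* is $K_N^*(t)=\min_i k_i(t)$, and the mean type is $\bar k(t)$. The number of *fixed mutations* is $F_N(t)=\#\{l:p_l(t)=1\}$.

Recombination can lower $K_N^*$, whereas $F_N\le K_N^*$ counts the irreversible clicks.

The parameters depend on $N$. We assume that for some $\delta_0>0$,
$$N^{-1+\delta_0}\le s\le N^{-\delta_0}m,\qquad m\le1,\qquad N^{\delta_0}(ms^2)^{1/3}\le r\le1. \tag{2.1}$$
Let $r_c$ be as in the abstract, and put
$$\theta=\frac ms,\qquad \rho=\sqrt{2\ln\frac{Nr^4}{ms^2}}-\sqrt{2\ln (Nr)},\qquad \Theta=\Big(\frac r{s\rho}\Big)^2. \tag{2.2}$$
Both $\rho$ and $r_c/\sqrt{ms}$ are of order $\sqrt{\ln N}$, and they are asymptotically equal if $r\asymp r_c$. Hence $r/r_c\to\gamma\in[0,\infty]$ implies $\Theta/\theta\to\gamma^2$.

Throughout, $A\geq 1$ is an arbitrary constant, and the times $t_N$ satisfy
$$st_N\to\infty,\qquad t_N\le N^A. \tag{2.3}$$

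**Theorem 2.2 (Rate of the ratchet).** Under (2.1) and (2.3),
$$\frac{m-K_N^*(t_N)/t_N}{s\min(\theta,\Theta)}\longrightarrow1\quad\text{in probability.}$$

**Theorem 2.3 (The recombination threshold).** Assume in addition that $r/r_c\to\gamma\in[0,\infty]$.

a) $K_N^*(t_N)/(mt_N)\to(1-\gamma^2)_+$ in probability. If $st_N/N\to\infty$, the same holds for $F_N(t_N)/(mt_N)$.

b) If $\gamma>1$, there are $C,\delta>0$ such that $K_N^*(t_N)\le C\theta+N^{-\delta}mt_N$ with probability tending to $1$.

c) If $\gamma=\infty$, then $\sup_{t\le N^A}\max_lp_l(t)\to0$ in probability. In particular, with probability tending to $1$ no mutation fixes before time $N^A$.

**Theorem 2.4 (Type frequency profile).** Assume (2.1) and (2.3). At a time chosen uniformly from $[0,t_N]$, the empirical distribution of $(k_i-\bar k)/\sqrt{\min(\theta,\Theta)}$ converges in probability to the standard normal law.

**Remark 2.5.** a) The threshold is of order $\sqrt{ms\ln N}$, which is polynomially smaller than $m$. Recombination can thus be much rarer than mutation and still halt the ratchet. This holds although the size $Ne^{-\theta}$ of the best class in the deterministic equilibrium tends to $0$.

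b) We do not treat $t\to\infty$ at fixed $N$, or parameters outside (2.1). The calculations and simulations in [NSF10, NS11] suggest the same behaviour for free recombination between two parents. We do not prove that.

We close this section with the strategy of proof, starting with a heuristic for $\Theta$. Suppose the types of recombinants have variance $H$, and put $\sigma=s\sqrt H$. The copies of a recombinant with fitness advantage $z$ grow at rate $z-r-\sigma^2a$ at age $a$. They become a macroscopic part of the population once $z$ reaches $r+\sigma\sqrt{2\ln (N\sigma)}$. Such events destroy diversity, and they occur at a rate of roughly $N\sigma^2e^{-z^2/2\sigma^2}$. Mutation restores diversity at the relative rate $m/H$. The two rates balance at $H\sim\Theta$.

The proof has three steps.

- A submartingale shows that any drop in the mean genetic distance forces a drop in the maximal distance (Section 4). Together with a lower bound on the probability of large clones, this gives $H\le(1+o(1))\Theta$ at all times (Section 6).
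- Below this ceiling, the number of mutations shared by two individuals almost stops growing. At the ceiling, a typical large clone removes only a small fraction of the diversity (Section 7).
- Comparing the shared load with the total load identifies $H$, and hence the rate (Section 8).

The case $r\gg r_c$ is treated separately in Section 9.

## 3 Rescaling and martingale estimates

By passing to subsequences we may assume $r/r_c\to\gamma$. Except in Section 9 we assume $\gamma<\infty$. Constants $c,C>0$ depend only on $\delta_0,A,\gamma$. The parameters $\epsilon,\kappa,\eta$ are small and fixed, $\delta>0$ may depend on them, and $N$ is large. Put
$$L=\ln N,\quad \sigma=s\sqrt\Theta,\quad n=N\sigma,\quad \nu=\Theta^{-1/2},\quad \mu=\frac m{\sigma\Theta},\quad \vartheta=\frac\mu\nu=\frac\theta\Theta,\quad\omega=\mu^{1/4}.$$
Then $r/\sigma=\rho$, $\mu=\rho^3ms^2/r^3$, $n\nu=Ns$ and $\sigma=m\nu^2/\mu$. Therefore
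$$\rho\asymp\sqrt L,\quad \vartheta\to\gamma^{-2},\quad \sigma\le C\nu,\quad\nu\le C\mu,\quad\mu\le N^{-c},\quad n\mu\ge N^c. \tag{3.1}$$

**From now on the unit of time is $1/\sigma$.** The *fitness* of a genome at time $t$ is $x=\vartheta t-\nu|g|$. Let $X_t$ be the empirical measure of the population, and let $\bar x_t$ and $V_t$ be the mean and variance of $x$ under $X_t$. We call $x-\bar x$ the *lead* of an individual and $x-\bar x-\rho$ its *growth rate*. Define
$$d(g,g')=\nu^2|g\triangle g'|,\qquad \Delta_t=\max_{i,j}d(g_i,g_j),\qquad h_t=\nu^2\sum_lp_l(1-p_l)=\tfrac12X_t^{\otimes2}d .$$
Under $\Gamma_t$, fitness has mean $\bar x_t$ and variance $h_t$. The total load $M_t=\nu^2\bar k$ and the shared load $W_t=\nu^2\|p_t\|^2$ (Euclidean norm) satisfy
$$M_t=\mu t-\nu\bar x_t=h_t+W_t. \tag{3.2}$$

A *clone* $\alpha$ consists of a recombinant and its descendants by copying, whatever mutations they acquire. Write $t_\alpha$ for its birth time, $z_\alpha$ for the founding genome and $f_\alpha(t)$ for its frequency. Put $\xi_\alpha=z_\alpha-p_{t_\alpha-}$. The initial lead is $\zeta_\alpha=-\nu\langle\mathbf 1,\xi_\alpha\rangle$. Each individual present at time $0$ founds a clone with $\xi_\alpha=0$, and we set $p_t=0$ for $t<0$.

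**Drifts.** Let $\phi$ be a function of time, of the genome, and possibly of marks inherited by copying. The drift of $X_t\phi$ is
$$X\mathcal A\phi+X\big((x-\bar x)\phi\big)+\rho(\Gamma\phi-X\phi), \tag{3.3}$$
where $\mathcal A\phi=\partial_t\phi+\mu\nu^{-2}(\phi(g\cup\{\text{new locus}\})-\phi(g))$. For a smooth function of fitness alone, $\mathcal A\phi(x)=\frac\mu2\phi''(x')$ for some $x'\in[x-\nu,x]$. For a function of two individuals, the drift of $X^{\otimes2}\phi$ is the sum of (3.3) applied in each variable, up to $O(\|\phi\|_\infty/n)$.

**Stopping convention.** Let $\tau$ be the first time at which $\Delta>3$, or some lead exceeds $L^2$ in absolute value, or a living clone is older than $L$, or $t=N^A$. A statement holds *with high probability* (whp) if, with probability tending to $1$, it holds simultaneously at all times before $\tau$.

Once a statement is known to hold whp, we also stop at its first violation, and keep the letter $\tau$. We may then use the statement in later drift computations. All events refer to times before $\tau$. We show in Section 6 that $\mathbb P(\tau=N^A)\to1$.

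Before $\tau$, jumps occur at total rate at most $CN/\sigma$. So whp there are polynomially many jumps, and a deterministic grid of mesh $N^{-C}$ separates them. Uniformity over times and individuals always comes from a union bound over this grid. We use three tools.

**(T1)** By Freedman's inequality [F75], a martingale started at $0$, with jumps bounded by $b$ and predictable variation at most $v$, leaves $[-z,z]$ with probability at most $2\exp(-z^2/(2v+2bz))$. Hence, as long as $|\phi|\le K$, the martingale parts of $X\phi$ and $X^{\otimes2}\phi$ vary whp by at most $KL^2/\sqrt n$ over intervals of length $2L$. This is $o(\omega)$ if $K\le\omega^{-1/2}$.

**(T2)** If $Z\ge0$ has drift at most $aZ$, the maximal inequality for supermartingales gives $Z_t\le N^CZ_ue^{a(t-u)}$ whp.

**(T3)** If $\|v\|_\infty\le1$, Bernstein's inequality gives
$$\Gamma\big(\nu|\langle v,g-p\rangle|\ge z\big)\le2\exp\big(-z^2/(2h+\nu z)\big). \tag{3.4}$$
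Thus whp, for $v=\mathbf 1$ and for every genome $v$ present before $t_\alpha$,
$$\nu|\langle v,\xi_\alpha\rangle|\le C\sqrt{(h_{t_\alpha-}+\nu)L}. \tag{3.5}$$
By averaging, (3.5) also holds for $v=p_u$ with $u<t_\alpha$. Births violating (3.5) are omitted when we apply (T1). Our test functions have polynomially bounded second moments under $\Gamma$, so by Cauchy–Schwarz this omission changes the drifts negligibly.

## 4 Speed of the mean and contraction of the diameter

**Lemma 4.1.** Whp the following hold for $u\le t\le u+L$.

a) $\bar x_t-\bar x_u=\int_u^tV+O(\omega)$.

b) Every member of a clone $\alpha$ has fitness $\bar x_{t_\alpha-}+\zeta_\alpha+O(\omega)$. Consequently its lead is at most $\zeta_\alpha+O(\omega)\le C\sqrt L$, and its distance from $z_\alpha$ is at most $\mu(t-t_\alpha+1)$.

c) $\bar x_t-\bar x_u\le CL+C\sqrt L\,(t-u)$.

d) $\bar x_t-\bar x_u\ge\int_u^th-o(1+t-u)$.

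e) Any two genomes present during $[u,u+L]$, possibly at different times, have distance at most $\Delta_u+\mu L^5$.

*Proof.* a) This follows from (3.3) and (T1).

b) Consider the clones born in a given unit interval. Give each member the weight $\phi=\exp(\pm y/\sqrt\mu)$, where $y$ is its fitness minus that of its founder at birth. Give all other individuals weight $0$. Then $\rho+X\phi$ has drift at most $(L^2+2)(\rho+X\phi)$. By (T2), $|y|\le\sqrt\mu L^4\le\omega$. The consequences follow from a), (3.5) and the definition of $x$.

c) By b) and the bound $\Gamma e^x\le Ce^{\bar x}\le CXe^x$, the drift of $Xe^x$ is at most $C\sqrt L\,Xe^x$. Apply (T2) and Jensen's inequality.

d) Let $\lambda=L^{-1/8}$, $a=|Xe^{i\lambda x}|$ and $b=|\Gamma e^{i\lambda x}|$. Then
$$a^2\ge1-\lambda^2V,\qquad b^2=\prod_l\big(1-2p_l(1-p_l)(1-\cos\lambda\nu)\big)\le1-(1-o(1))\lambda^2h.$$
Consider $Q=X^{\otimes2}(1-\cos\lambda(x-x'))=1-a^2$. Recombination contributes at least $2\rho(a^2-ab)\ge\rho(a^2-b^2)$ to its drift. Selection contributes at least $-4\sqrt V$. So the drift is at least
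$$\rho\lambda^2\big((1-o(1))h-V\big)-C(1+V).$$
Integrate, and use $0\le Q\le1$, $\rho\lambda^2\to\infty$ and a).

e) Introduce marks $y$ that vanish at time $u$. A mutation adds $\nu^2/(\mu L)$ to the mark, and a recombinant receives the mark $Xy+1$. For every earlier genome $g$, (3.5) gives
$$|d(z_\alpha,g)-X_{t_\alpha-}d(\cdot,g)|=\nu^2|\langle\mathbf 1-2g,\xi_\alpha\rangle|\le\mu L. \tag{4.1}$$
By induction over the jumps, genomes with marks $y,y'$ have distance at most $\Delta_u+\mu L(y+y')$. By Jensen's inequality, $Xe^y$ has drift at most $2L^2Xe^y$. Hence (T2) gives
$$y\le L^4/2 \tag{4.2}$$
for all marks. ∎

The next lemma limits how fast selection can remove genetic material. Its weight $e^{x/\rho}$ is suggested by the reproductive values used in quantitative genetics; see for example [WB12].

**Lemma 4.2 (Persistence).** Fix $C'<\infty$. Let $y(g,g')$ be one of the functions $d(g,g')$, $D-d(g,g')$ and $D-d(g,z)$. Here $D\le4$ is known at time $u$, and $z$ is a genome present at time $u$. Put
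$$Z_t=X_t^{\otimes2}\big(y\,e^{(x+x'-2\bar x_u)/\rho}\big).$$
Whp, $Z_t\ge Z_u-\omega$ for $u\le t\le u+C'\sqrt L$, as long as $y\geq0$ on the population.

*Proof.* By Lemma 4.1 b) and c), the exponential weights are at most $N^{o(1)}$. Fix $g'$ and put $w=(x-\bar x)/\rho$. The function $y(\cdot,g')$ is affine, so $\Gamma y=Xy$. Its standard deviation under $\Gamma$ is $O(\nu)$. As $\Gamma e^w\ge1$, we obtain $\Gamma(ye^w)\ge Xy-C\nu$.

Up to a positive factor of size at most $N^{o(1)}$, selection and recombination in the first variable therefore contribute at least
$$\rho\,X\big(y\,[(w-1)e^w+1]\big)-C\rho\nu\ge-C\rho\nu,$$
because $(w-1)e^w+1\ge0$ for all real $w$. The second variable is treated in the same way. The remaining drift is at least $-\mu N^{o(1)}$. Apply (T1). ∎

**Lemma 4.3.** There are constants $h_*\in(0,\frac12)$ and $C_*\ge2$ such that whp the following hold, with $T=C_*\sqrt L$.

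a) If $h_{t_\alpha-}\le2h_*$, then $\zeta_\alpha\le\rho/3$.

b) Every clone lives for a time less than $T$.

c) All leads lie in $[-CL,C\sqrt L]$.

*Proof.* Part a) follows from (3.5).

For b), we first show that from age $C\sqrt L$ on, all members of $\alpha$ have lead at most $\rho/2$. This is clear if $\zeta_\alpha\le\rho/3$. Otherwise $h_u\ge h_*$ at $u=t_\alpha$. Apply Lemma 4.2 with $y=d$.

We have $X(\bar x-x)_+=X(x-\bar x)_+\le C\sqrt L$. So for a large constant $C''$, the pairs with both leads above $-C''\sqrt L$ carry at least half of $X_u^{\otimes2}d$. Hence $Z_u\ge c$. As long as $\bar x_t-\bar x_u\le\zeta_\alpha$, the weights in $Z_t$ are bounded by a constant, and thus $h_t\ge c'$. The constant $c'$ does not depend on the $C'$ of Lemma 4.2. By Lemma 4.1 d), the mean therefore advances by $\zeta_\alpha$ within time $C\sqrt L$. This proves the bound on the leads.

From then on $f_\alpha$ has drift at most $-\rho f_\alpha/2$. By (T2) it falls below $1/N$ within a further time $CL/\rho$. Part c) follows from b) and Lemma 4.1 b), c). ∎

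**Proposition 4.4 (Contraction).** Whp, if $u\le t\le u+3T$ and $b:=\Delta_u-2h_t\ge\sqrt\omega$, then
$$\Delta_{u+5T}\le\Delta_u-be^{-C\sqrt L}.$$

*Proof.* Over a time span of $2T$, the weights in Lemma 4.2 lie between $e^{-C\sqrt L}$ and $e^{C\sqrt L}$. So during such a span $X^{\otimes2}y$ keeps a fraction $\pi=e^{-2C\sqrt L}$ of its initial value, up to an error $\omega$. Let $D=\Delta_u+\mu L^5$. By Lemma 4.1 e), the functions $y$ used below are nonnegative.

Take two clones with $t<t_\alpha<t_{\alpha'}\le t+2T$. With $y=D-d$ we get $D-2h_{t_\alpha-}\ge\pi b-\omega$. Averaging (4.1) over the population gives
$$D-X_{t_\alpha}d(\cdot,z_\alpha)\ge\pi b-2\omega.$$
Now use $y=D-d(\cdot,z_\alpha)$ from time $t_\alpha$ on, and (4.1) once more. This yields $D-d(z_{\alpha'},z_\alpha)\ge\pi^2b-4\omega$.

At time $t+2T$ every individual belongs to a clone born after $t$, and is within distance $\mu(T+1)$ of its founder. Hence $\Delta_{t+2T}\le\Delta_u-\pi^2b/2$. Conclude with Lemma 4.1 e). ∎

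## 5 The sizes of clones

**Definition 5.1.** An interval $[u,t]$ is *$\epsilon$-flat* if $|h_{t'}-h_u|\le\epsilon$ for all $t'\in[u,t]$. A clone is *$\epsilon$-big* at time $t$ if $f_\alpha(t)\ge N^{-\epsilon}$.

For $\chi\in[h_*,2]$ define
$$\zeta_*(\chi)=\rho+\sqrt{2\chi\ln n},\qquad q(\chi)=ne^{-\zeta_*(\chi)^2/2\chi}=\exp\Big(-\frac{\rho^2}{2\chi}-\rho\sqrt{\frac{2\ln n}\chi}\Big). \tag{5.1}$$
One should think of $q(\chi)$ as the rate of macroscopic clones when $h\approx\chi$. By (2.2), $\zeta_*(1)=\sqrt{2\ln(n/\mu)}+o(1)$. Hence
$$q(1)=\mu N^{o(1)},\qquad \frac{d}{d\chi}\ln q(\chi)\asymp L. \tag{5.2}$$

In the next lemma $u$ is deterministic, $\chi=\max(h_u,h_*)$ and $S\ge1$. We consider only clones born in $(u,u+S]$, and only times $t$ for which $[u,t]$ is $\epsilon$-flat. Let $\hat f_\alpha$ be the supremum of $f_\alpha$ over these times.

**Lemma 5.2.** For small $\epsilon$, conditionally on the past at time $u$:

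a) $\mathbb E\sum_\alpha\hat f_\alpha^2\le SN^{C\epsilon}(q(\chi)+1/n)$.

b) The probability that two different clones become $\epsilon$-big is at most $(SN^{C\epsilon}q(\chi))^2$.

c) The probability that some clone is $\epsilon$-big while one of its members has growth rate at least $\epsilon^{1/3}\sqrt L$ is at most $SN^{-c\epsilon^{2/3}}q(\chi)$.

**Lemma 5.3.** Let $\epsilon$ be small, and let $\beta_t$ be the total frequency of the clones that are $\epsilon$-big at time $t$. Whp, if $[u,t]$ is $\epsilon$-flat and $t\ge u+T+1$, then
$$X_t\big(x-\bar x>C\sqrt{\epsilon L}\big)\le\beta_t+L^2N^{-\epsilon}, \tag{5.3}$$
$$V_t\le h_u+C\sqrt\epsilon+CL^{3/2}\int_{t-1}^te^{-\rho(t-t')/2}\beta_{t'}\,dt'. \tag{5.4}$$

Both lemmas are proved in Section 10, using only Sections 3 and 4.

## 6 A ceiling for the diversity

**Proposition 6.1.** For every $\epsilon>0$, whp $\Delta_t\le2+\epsilon$. Consequently $\mathbb P(\tau=N^A)\to1$.

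*Proof.* 1. Let $u$ be deterministic, and suppose that $\chi:=\Delta_u/2\ge1+\epsilon/4$. By (5.2), $q(\chi)\ge\mu N^{4\delta}$ for some $\delta=\delta(\epsilon)>0$. Choose $\kappa$ small in terms of $\delta$. Let $\tau'$ be the first time $t\ge u$ with $2h_t\le\Delta_u-N^{-3\kappa}$. We claim that, given the past at $u$,
$$\mathbb P(\tau'\wedge\tau\le u+3T)\ge\mu N^{2\delta}. \tag{6.1}$$

Consider times in $[u,u+3T]$ before $\tau'\wedge\tau$. By Lemma 4.1 e), $h=\chi+o(1)$. No clone is $\kappa$-big, since a clone of frequency $f$ forces $2h_t\le(1-f^2)\Delta_t+C\mu T$. So (5.4) gives $V\le\chi+C\sqrt\kappa$ from time $u_1=u+T+1$ on.

Call a clone a *candidate* if it is born in $[u_1,u_1+1]$ with initial lead at least $z=\zeta_*(\chi)+\kappa^{1/4}\sqrt L$. At time $u_1+a$ its members have growth rate at least
$$z-\rho-(\chi+C\sqrt\kappa)a-1.$$
For small $\kappa$ this exceeds $1$ for all $a\le a_*:=\sqrt{2\ln n/\chi}$. Its integral over $[L^{1/4},a_*]$ exceeds $\ln n$. Note that $a_*\le T$.

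2. For $|\lambda|=O(\sqrt L)$ we have $\ln\Gamma e^{\lambda(x-\bar x)}=(1+o(1))h\lambda^2/2$. The Gärtner–Ellis theorem gives $\Gamma(x-\bar x\ge z)\ge e^{-z^2/2\chi-o(L)}$. Candidates are therefore born at rate at least $\sigma^{-1}q(\chi)N^{-C\kappa^{1/4}}$.

Follow the total number of their members until it reaches $L^5/\sigma$, which is $o(N)$. Its per capita birth and death rates are $(1+o(1))/(2\sigma)$, and the first exceeds the second by at least $1$. Change time by a factor $1+o(1)$ so that the death rate is exactly $1/(2\sigma)$. The number then dominates a linear birth and death process with rates $\frac1{2\sigma}+\frac12$ and $\frac1{2\sigma}$, with Poisson immigration at half the above rate during a period of length $\frac12$.

An immigrant's family survives for time $a$ with probability at least $\sigma/2$. Given survival, its size is geometric with mean at least $(e^{a/2}-1)/\sigma$. So with probability at least $cq(\chi)N^{-C\kappa^{1/4}}$, either $\tau'\wedge\tau$ occurs or the candidates reach frequency $L^5/n$ by time $u_1+L^{1/4}$.

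In the second case, let $f$ be the frequency of the descendants by copying of those individuals. Discounted by their mean growth rate, $f$ is a martingale. Its variance up to time $u_1+a_*$ is at most $CTL^5/n^2$. So with probability at least $\frac12$ it stays above $L^5/(2n)$. Unless $\tau'\wedge\tau$ intervenes, this gives $f>1$ at time $u_1+a_*$, which is impossible. This proves (6.1).

3. By Proposition 4.4, on the event in (6.1) either $\tau\le u+5T$ or $\Delta_{u+5T}\le\Delta_u-N^{-4\kappa}$. Apply this at the multiples of $5T$, and put $J=\lceil\mu^{-1}N^{-\delta}\rceil$. Except with probability $N^Ae^{-N^\delta}$, every run of $J$ consecutive steps starting from values $\Delta\ge2+\epsilon/2$ contains such a drop.

The increases during a run add up to at most $J\mu L^5$, which is less than $N^{-4\kappa}$. Hence $\Delta$ never reaches $2+\epsilon$. Together with Lemma 4.3 and (3.5), this excludes each of the conditions that could make $\tau<N^A$. ∎

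## 7 The motion of allele frequencies

Define $\Xi_t$ and $\Sigma_t$ by
$$p_t=\sum_\alpha f_\alpha(t)\,p_{t_\alpha-}+\Xi_t,\qquad \Sigma_t=\sum_\alpha f_\alpha(t)^2. \tag{7.1}$$
Thus $\Xi_t$ is $\sum_\alpha f_\alpha(t)\xi_\alpha$ plus the contribution of mutations acquired within the living clones. The following lemma is proved in Section 10.

**Lemma 7.1.** Whp, $\nu^2\|\Xi_t\|^2\le L^3(\nu^2+\Sigma_t)$.

For $u\le t\le u+3T$, substitute (7.1) into itself whenever $t_\alpha>u$. This gives the *decomposition at $u$*,
$$p_t=P+E. \tag{7.2}$$
Here $P$ is a convex combination of the $p_{u'}$ with $u'\in[u-T,u]$. The vector $E$ is a nonnegative combination of the $\Xi_{t'}$ with $t'\in[u,t]$. By induction, the total weight of this combination is at most $1+X_ty$, with the marks $y$ from the proof of Lemma 4.1 e). By (4.2) it is at most $L^4$.

**Lemma 7.2.** Whp, for $u\le t\le u+T$,
$$h_t\ge\min_{[u-T,u]}h-L^6\Big(\mu+\max_{[u,t]}\sqrt\Sigma\Big).$$

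*Proof.* The function $H(p)=\sum_lp_l(1-p_l)$ is concave, so $\nu^2H(P)\ge\min_{[u-T,u]}h$. With $v=p_{u-T}$,
$$H(P+E)=H(P)+\langle\mathbf 1-2v,E\rangle-2\langle P-v,E\rangle-\|E\|^2.$$
By (3.5), $\nu\langle\mathbf 1-2v,\Xi_{t'}\rangle\ge-C\sqrt L$, since new mutations contribute positively. By Lemma 4.1 e), $\nu\|P-v\|$ and $\nu\|E\|$ are bounded. So the last two terms, multiplied by $\nu^2$, are $O(\nu\|E\|)$. Apply Lemma 7.1. ∎

**Proposition 7.3 (The shared load).** For small $\epsilon$ there is $\delta>0$ such that whp, whenever $[u,u+5T]$ is $\epsilon$-flat,
$$\max_{[u+4T,u+5T]}W\le\max_{[u+3T,u+4T]}W+\mu N^{-\delta}+N^{3\epsilon}\sum_\alpha\hat f_\alpha^2.$$
The sum is that of Lemma 5.2 with $S=5T$.

*Proof.* By (3.2), $W_{t+T}-W_t\le3$. We may therefore assume that no clone is $\epsilon$-big during $[u+T,u+5T]$.

1. Let $v=p_{u'}$ with $u'\le u+T$, and let $t\in[u+4T,u+5T]$. We claim that
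$$\nu\langle v,\Xi_t\rangle\le N^{-2\delta}. \tag{7.3}$$
Give the members of a clone $\alpha$ born after $u'$ the mark $y=\nu\langle v,\xi_\alpha\rangle$. Then $|y|\le C\sqrt L$ by (3.5). Later mutations lie outside the support of $v$, so the left side of (7.3) is $X_ty$.

Put $t_0=t-\eta\sqrt L$, and for $t'\in[t_0,t]$ let
$$\phi_{t'}=y\exp\Big((t-t')(x-\bar x_{t_0}-\rho)+\int_{t_0}^{t'}(\bar x-\bar x_{t_0})\Big).$$
By (5.4), $V\le C$ on $[t_0,t]$, and so $|\phi|\le N^{C\eta}$. In (3.3), the explicit time dependence cancels the selection term and the term $-\rho X\phi$. The drift of $X\phi$ is thus $\rho\Gamma\phi+O(\mu LN^{C\eta})$. Moreover $\Gamma\phi\le0$. Indeed, $v\ge0$, the loci are independent under $\Gamma$, and $\Gamma((g_l-p_l)e^{-\lambda g_l})\le0$ for $\lambda\ge0$.

At time $t_0$, split the population according to whether the lead exceeds $\rho/2$. By (5.3),
$$|X_{t_0}\phi_{t_0}|\le N^{-c\eta}+L^2N^{C\eta-\epsilon}.$$
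At time $t$, $\phi_t$ is $y$ times a common factor of at least $\frac12$. Take $\eta$ small in terms of $\epsilon$ and apply (T1). This proves (7.3).

2. Decompose $p_t=P+E$ at $u+4T$. Then decompose each term of $P$ at $u+T$, which gives $P=P'+E'$. We have
$$\|p_t\|^2=\|P\|^2+2\langle P',E\rangle+2\langle E',E\rangle+\|E\|^2.$$
Multiply by $\nu^2$. By convexity, the first term is at most $\max_{[u+3T,u+4T]}W$. By (7.3), the second is at most $2L^4\nu N^{-2\delta}$. By Lemma 7.1, the last two add up to at most $3L^{11}(\nu^2+\sum\hat f_\alpha^2)$. ∎

At the ceiling, big clones appear at rate about $\mu$. We now show that noticeable losses of diversity are much rarer.

**Proposition 7.4.** For every $\epsilon>0$ there is $\delta>0$ such that for all deterministic $u\ge0$,
$$\mathbb P\big(u+5T<\tau,\ [u,u+5T]\text{ is not }\epsilon\text{-flat}\big)\le\mu N^{-\delta}.$$

*Proof.* We may take $\epsilon$ small. Let $\kappa$ be small in terms of $\epsilon$, and put $\eta=\kappa^{1/3}$ and $S=N^{\kappa/4}$. Call $u$ a *rest point* if $\Delta_u-2h_t\le\kappa/2$ for all $t\in[u,u+3T]$.

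1. Time $0$ is a rest point. By Proposition 4.4, at most $N^{o(1)}$ consecutive multiples of $5T$ fail to be rest points. After a union bound, and halving $\epsilon$, it suffices to show that
$$\mathbb P\big(u\text{ is a rest point and }|h_t-h_u|>\epsilon\text{ for some }t\in[u,u+S]\big)\le\mu N^{-\delta}.$$

By Proposition 6.1, $q(\max(h_u,h_*))\le\mu N^\kappa$. So we may discard the event of Lemma 5.2 b) with parameter $\epsilon$, and that of Lemma 5.2 c) with parameter $\kappa$.

Let $u$ be a rest point, and consider the times $t\le u+S$ for which $[u,t]$ is $\epsilon$-flat. We show that $|h_t-h_u|\le\epsilon/2$ at all of them. This suffices, since the jumps of $h$ are $O(1/N)$.

2. By Lemma 4.1 e), $h_t\le h_u+\kappa/3$ throughout. Also $h_t\ge h_u-\kappa/3$ on $[u,u+3T]$. Iterating Lemma 7.2 gives the following fact.

(∗) During a period of length at most $S$ without $\kappa$-big clones, $h$ stays above its minimum over the $T$ time units preceding that period, minus $o(1)$.

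After time $u+T$, all living clones were born after $u$. At most one clone born after $u$ is ever $\epsilon$-big. If none becomes $\kappa$-big, (∗) finishes the proof. Otherwise let $t_0$ be the first time at which that clone is $\kappa$-big. If $t_0\le u+2T$, the clone is extinct by $u+3T$, and (∗) applies again.

So assume $t_0>u+2T$. By (∗), $[u,t_0]$ is $\kappa$-flat. Moreover $h_u\ge h_*$, since otherwise Lemma 4.3 a) and (10.1) below exclude big clones.

3. Let $f$ be the frequency of this clone $\alpha$, and put $w_t=\bar x_{t_\alpha-}+\zeta_\alpha-\bar x_t-\rho$. Up to $O(\omega)$, $w$ is nonincreasing and equals the growth rate of each member. We have $w_{t_0}\le2\eta\sqrt L$, having discarded the event of Lemma 5.2 c).

Let $t_1$ be the first time from $t_0$ on with $w\le-\eta\sqrt L$. By Lemma 4.1 d), $t_1-t_0\le C\eta\sqrt L$. On $[t_0,t_1)$ we have $V\ge f\rho^2/4$, while $\int_{t_0}^{t_1}V\le4\eta\sqrt L$ by Lemma 4.1 a). Hence $\int_{t_0}^{t_1}f\le C\eta/\sqrt L$.

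For $t_1\le t\le t_2:=t_1+\eta\sqrt L$, (T1) gives
$$0\le f_t\le2N^{-\kappa}+3\eta\sqrt L\int_{t_0}^{t_1}f-\tfrac12\eta\sqrt L\int_{t_1}^tf+O(\omega L).$$
It follows that
$$\int_{t_0}^{t}f\le C\eta/\sqrt L\qquad(t\le t_2). \tag{7.4}$$
After $t_1$ the drift of $f$ is at most $-\frac12\eta\sqrt Lf$. So from $t_2$ on, $f\le N^{-\eta^2/2}+O(\omega)<N^{-\kappa}$.

4. Apply (5.4), where $\beta\le f$. It gives $V_{t_0}\le C$. Together with (7.4) it gives, for $t\in[t_0,t_2]$,
$$V_t\le C\eta L,\qquad \bar x_t-\bar x_{t_0}\le C\eta\sqrt L.$$
Now use Lemma 4.2 with $y=d$, starting at $t_0$. The weights are bounded, and $X_t|x-\bar x_{t_0}|\le C\sqrt{\eta L}$. Therefore
$$2h_t+C\sqrt\eta\ge Z_t\ge Z_{t_0}-\omega=2h_{t_0}-o(1).$$
Thus $h\ge h_u-C\sqrt\eta$ up to time $t_2$. By (∗), this remains true afterwards, up to $o(1)$. For small $\kappa$ the loss is less than $\epsilon/2$. ∎

## 8 Click rates and type profile: Proof of Theorems 2.2–2.4 for $\gamma<\infty$

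Put $t=\sigma t_N$, so that $\nu t=st_N\to\infty$ and $\mu t\to\infty$. Let $u_j=jT$ and $\chi_j=h_{u_j}$ for $0\le j\le t/T$. Call $j$ *flat* if $[u_j,u_{j+5}]$ is $\epsilon$-flat. Call it *calm* if, in addition, no clone is $\epsilon$-big during $[u_{j+1},u_{j+5}]$.

By Propositions 6.1 and 7.4 and Lemma 5.2 a), each $j$ fails to be calm with probability at most $\mu N^{C\epsilon}$. For $t'\in[u_{j+3},u_{j+4}]$, Lemma 4.1 d) and (5.4) give
$$\frac{\bar x_{t'+T}-\bar x_{t'}}T\ \begin{cases}\ge\chi_j-2\epsilon&\text{if $j$ is flat},\\ \le\chi_j+C\sqrt\epsilon&\text{if $j$ is calm}.\end{cases} \tag{8.1}$$

Fix $h'\in(0,1)$ with $h'\ne\gamma^{-2}$, and take $\epsilon$ small in terms of $h'$. In this section constants may depend on $h'$. Define
$$G=\max(W,M-h')=M-\min(h,h').$$
Let $M_j,W_j,G_j$ be the maxima of $M,W,G$ over $[u_{j+3},u_{j+4}]$. Then $G_j=\max(W_j,M_j-h')$, $|G_j-M_j|\le1$ and $M_{j+1}-M_j\le1$.

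Define error terms $R_j$ as follows. If $j$ is not flat, put $R_j=3$. If $j$ is flat and $\chi_j>h'+\epsilon$, put $R_j=0$. In the remaining case put
$$R_j=\mu N^{-\delta}+N^{3\epsilon}\sum_\alpha\hat f_\alpha^2,$$
as in Proposition 7.3 with $u=u_j$. In that case $W_{j+1}-W_j\le R_j$, and $R_j\ge3$ unless $j$ is calm.

Since $h'<1$, Lemma 5.2 a), (5.2), (3.1) and Proposition 7.4 give $\mathbb ER_j\le\mu N^{-2\delta'}$ for some $\delta'>0$. So with probability tending to $1$,
$$\sum_jR_j\le\mu tN^{-\delta'}. \tag{8.2}$$

**Lower bound on the diversity.** Let $h'<\min(1,\gamma^{-2})$. If $j$ is calm and $\chi_j\le h'+\epsilon$, then (3.2) and (8.1) give
$$M_{j+1}-M_j\ge\nu T(\vartheta-\chi_j-C\sqrt\epsilon)\ge c\mu T.$$
On a flat block, $G=M-h'$ if $\chi_j>h'+\epsilon$, and $G=W$ if $\chi_j<h'-\epsilon$. Hence in all cases
$$(G_{j+1}-G_j)-(M_{j+1}-M_j)\le R_j-c\mu T\,\mathbf 1\{j\text{ calm},\ \chi_j<h'-\epsilon\}.$$
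The sum of the left sides is at least $-2$. By (8.2), only a vanishing fraction of the $j$ have $\chi_j<h'-\epsilon$.

**Upper bound on the diversity.** For $\gamma\le1$, Proposition 6.1 suffices. For $\gamma>1$, take $h'\in(\gamma^{-2},1)$. If $j$ is flat and $\chi_j\ge h'-\epsilon$, then (8.1) gives $M_{j+1}-M_j\le-c\mu T$. Hence in all cases
$$G_{j+1}-G_j\le R_j-c\mu T\,\mathbf 1\{j\text{ flat},\ \chi_j>h'+\epsilon\}.$$
We have $G_j\ge0$ and $G_0\le1$. So only a vanishing fraction of the $j$ have $\chi_j>h'+\epsilon$. We also obtain $M_t\le2+\mu tN^{-\delta'}$. This says that $\bar k\le2\Theta+N^{-\delta'}mt_N$, which proves Theorem 2.3 b).

**The rate.** We have shown that $\chi_j$ is arbitrarily close to $\min(1,\gamma^{-2})$ for all but a vanishing fraction of the $j$. Sum (8.1) over $j$. The blocks that are not calm form a polynomially small fraction, and each contributes $O(L)$ by Lemma 4.1 a), c). Therefore
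$$\bar x_t/t\to\min(1,\gamma^{-2})\quad\text{in probability}.$$
Now $\nu(mt_N-K_N^*(t_N))=\max_ix_i=\bar x_t+O(\sqrt L)$ and $t/\nu=s\Theta t_N$. This proves Theorem 2.2 and the first claim of Theorem 2.3 a). The second claim follows from
$$0\le\bar k-F_N\le N\sum_lp_l(1-p_l)\le2N\Theta.$$

**The profile.** Let $j$ be calm, let $t'\in[u_{j+3},u_{j+4}]$, and put $t_0=t'-L^{-1/4}$. Fix $\lambda\in\mathbb R$ and let $\phi=e^{i\lambda(x-\bar x_{t_0})}$. On $[t_0,t']$ we have $V\le C$. So $\bar x$ moves by $o(1)$, and the drift of $X\phi$ is $\rho(\Gamma\phi-X\phi)+O(1)$.

The product form of $\Gamma$ gives $\Gamma\phi=e^{-\lambda^2h/2}+o(1)$. Since $\rho(t'-t_0)\to\infty$, we conclude that
$$X_{t'}e^{i\lambda(x-\bar x)}=e^{-\lambda^2\chi_j/2}+O(\lambda^2\epsilon)+o(1).$$
Theorem 2.4 follows. ∎

## 9 Frequent recombination: Proof of Theorems 2.2–2.4 for $\gamma=\infty$

We use the scaling of Section 3 with $\theta$ in place of $\Theta$, and redefine $\rho=r/\sigma$. Then
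$$\mu=\nu=\theta^{-1/2},\qquad n\mu=Ns,\qquad \sqrt L\ll\rho\le1/\sigma.$$
Write $w=x-\bar x$. Let $J=\lceil20L\rceil$ and $R=C_1\sqrt L$, with $C_1$ large. Now $\tau$ is the first time at which $M>2$, or $V>3$, or $\max|w|>R/2$, or $t=N^A$. Before $\tau$ we have $h\le M\le2$ and $\Delta\le5$, and (T1)–(T3) remain valid. Put $\epsilon_N=\mu+n^{-1/2}$, and let $\tilde O$ denote a bound up to a fixed power of $L$.

**1. Leads.** All growth rates are below $-\rho/2$. By (T2), clones live for a time at most $CL/\rho=o(\sqrt L)$. Lemma 4.1 a) and b) hold with the same proofs. Hence whp $|w|\le C\sqrt L$, with $C$ independent of $C_1$. So the condition on $w$ does not trigger $\tau$.

**2. Moments.** Fix a locus $l$, followed from its first appearance. Put $a_j=Xw^j$ and $b_j=X(w^j(g_l-p_l))$. By (3.3) and Taylor's formula, for $1\le j\le J$ their drifts are respectively
$$a_{j+1}-jVa_{j-1}+\rho(\Gamma w^j-a_j),$$
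$$b_{j+1}-jVb_{j-1}-a_jb_1+\rho\big(\Gamma(w^j(g_l-p_l))-b_j\big),$$
up to errors $O(\mu j^2R^{j-2})$. Their martingale parts are $\tilde O(R^j/\sqrt n)$ on unit intervals. Conditioning on $g_l$ gives
$$\Gamma(w^j(g_l-p_l))=-\mu p_l(1-p_l)\big(j\,\Gamma w^{j-1}+O(\mu j^2R^{j-2})\big). \tag{9.1}$$

Let $B$ be the supremum of $|b_j|/R^j$ over $j\le J$ and over time. Note that $|b_{J+1}|\le(R/2)^{J+1}$. Variation of constants, with decay rate $\rho$, gives
$$B\le C(R/\rho)(B+2^{-J})+\tilde O(\epsilon_N).$$
Since $R/\rho\to0$, we get $B=\tilde O(\epsilon_N)$, simultaneously for all loci.

The drift of $h=M-W$ is $\mu(1-V)-2\mu^2\sum_lp_lb_1^{(l)}+O(1/n)$, and $\mu^2\sum_lp_l\le2$. So $h$ changes by $\tilde O(\epsilon_N)$ on unit intervals.

Let $e_j(h)$ be the moments of the centred normal law with variance $h$, so that $e_{j+1}=jhe_{j-1}$. Summing (9.1) over $l$ shows that the moments of $\Gamma$ satisfy the same recursion, up to $O(\mu j^2R^{j-2})$. By induction, $\Gamma w^j=e_j(h)+\tilde O(\mu R^j)$. Furthermore,
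$$a_{j+1}-jVa_{j-1}=(a_{j+1}-e_{j+1})-jV(a_{j-1}-e_{j-1})-j(a_2-e_2)e_{j-1},$$
and $e_j\le(R/2)^j$ for $j\le J+1$. The argument used for $B$ therefore also bounds $|a_j-e_j(h)|/R^j$. In summary, whp
$$b_j=\tilde O(\epsilon_NR^j),\qquad a_j-e_j(h)=\tilde O(\epsilon_NR^j)\qquad(j\le J). \tag{9.2}$$

**3. A single locus.** With $\hat h=h_{\lfloor t\rfloor}$, put
$$c_j=\frac1{j!}\int_0^\infty\rho\,a^je^{-\rho a-\hat ha^2/2}\,da,\qquad \Psi=p_l+\sum_{j=1}^Jc_jb_j.$$
The function $\sum_jc_jw^j$ solves the linearized equation for establishment probabilities in [NSF10]. We have $c_j\le\rho^{-j}$, $\rho c_1\to1$, and
$$c_{j-1}=\rho c_j+(j+1)\hat hc_{j+1}\quad(j\geq1),\qquad \sum_{j\ge0}c_je_j(\hat h)=1.$$
The terms with $j>J$ contribute at most $e^{-\rho\sqrt L}+\mathbb P(\mathrm{Poisson}(L)>J/2)\le1/N$ to the last sum.

Since $p_l$ has drift $b_1$, the drift of $\Psi$ is
$$(\hat h-V)\sum_{j=1}^J(j+1)c_{j+1}b_j+b_1\Big(1-\sum_{j=0}^Jc_ja_j\Big)+\rho\sum_{j=1}^Jc_j\Gamma(w^j(g_l-p_l))+o(\mu).$$
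By (9.2), the first two terms are $\tilde O(\epsilon_N^2)=o(\mu)$. So are the jumps of $\Psi$ at integer times. By (9.1), the third term is $-\mu p_l(1-p_l)(1+o(1))$.

The other jumps of $\Psi$ are $O(1/N)$. By Freedman's inequality, its martingale part varies whp by at most $L/\sqrt{n\mu}=o(1)$ over a time $1/\mu$. Thus, uniformly in $l$ and in $u\le t\le u+1/\mu$,
$$p_l(t)-p_l(u)=-\mu\int_u^tp_l(1-p_l)+o(1).$$
If $p_l$ reached a fixed level $\epsilon\le\frac12$ for the first time at $t$, this equation would force $p_l(t-1/\mu)>\epsilon$. Hence $\max_lp_l=o(1)$ before $\tau$.

**4. Conclusion.** It follows that $h=M+o(1)$, and $V=M+o(1)$ by (9.2). As $M$ has drift $\mu(1-V)$ and a negligible martingale part, $M_t=1-e^{-\mu t}+o(1)$ uniformly. So $\mathbb P(\tau=N^A)\to1$, which proves Theorem 2.3 c). Also $K_N^*(t_N)\le2\theta$, which gives Theorem 2.2 and the rest of Theorem 2.3. Theorem 2.4 follows from (9.2) by the method of moments. ∎

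## 10 Proof of Lemmata 5.2, 5.3 and 7.1

*Proof of Lemma 5.2.* Put
$$\psi_\alpha(a)=(\zeta_\alpha-\rho-\chi a)_++2\epsilon T,\qquad \Lambda(z)=\frac{(z-\rho)_+^2}{2\chi}.$$
At age $a$, the members of $\alpha$ have growth rate at most $\psi_\alpha(a)$. For $h_u\ge h_*$ this follows from Lemma 4.1 b), d). For $h_u<h_*$ the growth rates are negative, by Lemma 4.3 a).

So $f_\alpha\exp(-\int_0^a\psi_\alpha)$ is a supermartingale starting at $1/N$. Its jumps are at most $1/N$, and its variation rate is at most $C/n$ times its value. Apply Freedman's inequality up to the hitting time of $L^3/n$. Whp, for all clones,
$$f_\alpha(t_\alpha+a)\le\frac{L^3}n\exp\int_0^a\psi_\alpha\le\frac{N^{C\epsilon}}ne^{\Lambda(\zeta_\alpha)}. \tag{10.1}$$
The process $Y_\alpha=f_\alpha\exp\int_a^T\psi_\alpha$ dominates $f_\alpha$ and has nonpositive drift. It starts between $1/N$ and $N^{C\epsilon-1}e^{\Lambda(\zeta_\alpha)}$.

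By (3.4), for $0\le z\le C\sqrt L$, births with $(\zeta_\alpha)_+\in[z,z+1]$ occur at rate at most $N^{1+C\epsilon}e^{-z^2/2\chi}$. The function $\Lambda(z)-z^2/2\chi$ decreases on $[0,\infty)$. It is linear with slope $-\rho/\chi$ on $[\rho,\infty)$, and it equals $\ln q(\chi)$ at $\zeta_*=\zeta_*(\chi)$.

a) By the maximal inequality, the expectation of $\hat f_\alpha$ given the birth of $\alpha$ is at most $(1+L)Y_\alpha(t_\alpha)$. Combining this with (10.1) gives
$$\mathbb E\sum_\alpha\hat f_\alpha^2\le SN^{C\epsilon}\max_{z\ge0}\ e^{\Lambda(z)-z^2/2\chi}\min\big(1,e^{\Lambda(z)}/n\big).$$
The function being maximized is at most $1/n$ on $[0,\rho]$. It is log-convex on $[\rho,\zeta_*]$, equals $q(\chi)$ at $\zeta_*$, and decreases afterwards. This proves a).

b), c) We use a martingale substitute for independence between clones. Fix $z\ge0$ and consider the clones with $\zeta_\alpha\ge z$. Let $U_\alpha=\min(1,N^\epsilon Y_\alpha)$, frozen on reaching $1$. Each $U_\alpha$ has nonpositive drift. The compensator of the sum of their initial values is at most
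$$I=SN^{C\epsilon}e^{\Lambda(z)-z^2/2\chi}.$$

For $b>0$ let $\Pi=\prod_\alpha(1+bU_\alpha)$. At each jump, at most one factor increases and at most one decreases. The relative change of $\Pi$ is therefore at most the sum of the relative changes of its factors. Thus $\Pi$, discounted by $b$ times the above compensator, is a supermartingale. This yields
$$\mathbb P(\sup\Pi\ge y)\le e^{bI}/y. \tag{10.2}$$
Take $b=1/I$. One of the clones considered becomes $\epsilon$-big with probability at most $eI$, and two of them with probability at most $eI^2$.

By (10.1), an $\epsilon$-big clone has $\zeta_\alpha\ge\zeta_*-C\epsilon\sqrt L$. This choice of $z$ proves b).

In the event of c), the age $a$ of the clone satisfies $\zeta_\alpha-\rho-\chi a\ge\frac12\epsilon^{1/3}\sqrt L$. Then $\int_0^a\psi_\alpha\le\Lambda(\zeta_\alpha)-c\epsilon^{2/3}L$. So (10.1) forces $\zeta_\alpha\ge\zeta_*+c\epsilon^{2/3}\sqrt L$, with a smaller $c$. This choice of $z$ proves c). ∎

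*Proof of Lemma 5.3.* Apply (10.2) with $b=1$ and $z=C'\sqrt{\epsilon L}$ to the clones born after $u$ in any given interval of length $T+1$. For large $C'$ and small $\epsilon$ we have $I\le1$. Since $\Pi\ge2^{\sum U_\alpha}$, whp $\sum U_\alpha\le L^2$.

Hence, for $t\geq u+T$, the clones with $\zeta_\alpha\ge z$ that are not $\epsilon$-big have total frequency at most $L^2N^{-\epsilon}$. By Lemma 4.1 b), this proves (5.3) for all $t\ge u+T$.

The drift of $V=\frac12X^{\otimes2}(x-x')^2$ is $X(x-\bar x)^3+\rho(h-V)+o(1)$. By (5.3) and the bound $C\sqrt L$ on the leads, it is at most
$$-(1-C\sqrt\epsilon)\rho V+\rho h+CL^{3/2}\beta+o(1).$$
Integrate over $[t-1,t]$, using $V_{t-1}\le CL^2$ and (T1). This gives (5.4). ∎

*Proof of Lemma 7.1.* The frequencies $f_\alpha$ depend on the vectors $\xi_\alpha$. We therefore bound all subset sums simultaneously, as in proofs of restricted isometry properties.

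Number the clones in order of birth. By (4.1),
$$\|\xi_\alpha\|^2\le\|\xi_\alpha\|_1=\nu^{-2}X_{t_\alpha-}d(\cdot,z_\alpha)\le4\nu^{-2}.$$
Fix a set of $j$ indices. Let $S_i$ be the partial sums of the corresponding $\xi_\alpha$, stopped when the norm first reaches $R=jL+3\sqrt j/\nu$. If this happens, expanding the square shows that the martingale $\sum_i\langle S_{i-1},S_i-S_{i-1}\rangle$ reaches
$$\tfrac12(R^2-4j\nu^{-2})\ge RjL/4.$$
Given the past, the coordinates of each $\xi_\alpha$ are independent and centred, and each lies in an interval of length $1$. By Hoeffding's lemma, the increments of the martingale are subgaussian with variance proxy $R^2/4$. The probability in question is therefore at most $e^{-jL^2/8}$. There are at most $N^{Cj}$ sets of size $j$. So whp every sum of $j$ of the $\xi_\alpha$ has norm at most $jL+3\sqrt j/\nu$.

Write $\sum_\alpha f_\alpha\xi_\alpha=\int_0^1\sum_{f_\alpha>y}\xi_\alpha\,dy$, and let $j(y)=\#\{\alpha:f_\alpha>y\}$. Then $\int_0^1j(y)\,dy=1$ and $j(y)\le\Sigma_t/\max(y,1/N)^2$. Therefore
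$$\Big\|\sum_\alpha f_\alpha\xi_\alpha\Big\|\le L+3(1+L)\sqrt{\Sigma_t}/\nu.$$
Finally, mutations acquired within different clones lie at different loci. By Lemma 4.1 b), their contribution to $\Xi_t$ has squared norm at most $\Sigma_t\,\mu(T+1)/\nu^2$. The two bounds together prove the lemma. ∎
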